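\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\pk}{\operatorname{pk}}

\begin{document}

\title[Gaussian posets]{Unimodal labelings and minimal elements of Gaussian posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that every connected Gaussian poset is minuscule, and in particular
that it has a least element. We do not settle the conjecture, but we obtain a general
obstruction to having several minimal elements. For any ranked poset we find the first
term, in powers of $q$, that can prevent its $q$-order polynomial from vanishing at
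height $-1$ once for each minimal element. This gives a parity law for Gaussian posets of
any rank. We deduce that each element in the first five ranks of a connected Gaussian
poset lies above only one minimal element, and that a connected Gaussian poset with at
most seven ranks has a least and a greatest element.
\end{abstract}

\maketitle

\section{Introduction}

MacMahon's formula for plane partitions in a box is the model for a class of posets
singled out by Stanley \cite{St1,St2}, the Gaussian posets. Proctor \cite{Pr} proved that
the posets attached to minuscule representations belong to this class, and no other
connected example has been found. All of these posets have a least element. In this paper
we study how far the Gaussian property forces one to exist. Our arguments draw on the
following topics:
\begin{itemize}
\item[$\bullet$] Chapoton's $q$-analogue of the order polynomial \cite{Ch};
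\item[$\bullet$] differences of ordered alphabets, as in Krob, Leclerc and Thibon \cite{KLT};
\item[$\bullet$] the counting of peaks in Stembridge's enriched $P$-partitions \cite{Stem}.
\end{itemize}

We begin with the definitions. Let $P$ be a finite nonempty poset with $p$ elements, and
let $[m]$ be a chain with $m$ elements. The lower ideals of $[m]\times P$, counted by
size, have generating function
$$
\caM_{[m]\times P}(q)=\sum_{\pi}q^{\sum_v\pi(v)},
$$
where $\pi$ runs over the order-reversing maps $P\to\{0,1,\dots,m\}$. The poset $P$ is
\emph{Gaussian} if there are positive integers $h_1,\dots,h_p$ such that
\begin{equation}\label{Gaussian}
\caM_{[m]\times P}(q)=\prod_{i=1}^p\frac{1-q^{m+h_i}}{1-q^{h_i}}\qquad\text{for all }m\geq 0.
\end{equation}
The following problem is posed in \cite[Exercise 3.172]{St2} and recorded as a conjecture
in \cite[Remark 7.2]{RS}. See also \cite[\S 11.3]{Gr} and \cite{Ho}.

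\medskip
\noindent\textbf{The Gaussian poset conjecture.}
\emph{Every connected Gaussian poset is minuscule.}
\medskip

Our results fall short of this conjecture. They concern one of its consequences, namely
that a connected Gaussian poset has only one minimal element.

We say that $P$ is \emph{ranked} if there is a function $r$ on $P$ which is $1$ on the
minimal elements and increases by $1$ along each cover. It is \emph{graded} if moreover
all maximal elements have the same rank. For $z\in P$ put $I_{\leq z}=\{v\mid v\leq z\}$,
and let $\mu(z)$ be the number of minimal elements in $I_{\leq z}$. We call $z$
\emph{mixed} if $\mu(z)\geq 2$, and a \emph{bridge} if it is minimal among the mixed
elements. A connected poset has a least element exactly when it has no mixed element.
Define the \emph{weight} of $z$ by
$$
\wt(z)=\sum_{v\leq z}\bigl(r(v)-1\bigr).
$$
A mixed element of least weight is a bridge. We call it a \emph{lightest bridge}.

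There is a unique polynomial $\Phi_P(T)$ with coefficients in $\bbZ[[q]]$ such that
$\Phi_P(q^{m+1})=\caM_{[m]\times P}(q)$ for all $m\geq0$. Up to a change of variable, it is
the $q$-order polynomial of \cite{Ch}. The point $T=1$ corresponds to $m=-1$. Our first
result holds for every ranked poset.

\begin{thm}\label{thm-leading}
Let $P$ be a ranked poset with $n$ minimal elements and at least one mixed element. Let
$M$ be the weight of its lightest bridges. Then
$$
\Phi_P(T)\equiv q^M\sum_{z}(-T)^{|I_{\leq z}|-1}(1-T)^{n+1-\mu(z)}
\pmod{(1-T)^n,\ q^{M+1}}
$$
in $\bbZ[T][[q]]$, where $z$ runs over the lightest bridges.
\end{thm}

For a connected Gaussian poset, $\Phi_P(T)$ is divisible by $(1-T)^n$. This leads to the
following parity law.

\begin{thm}\label{thm-parity}
Let $P$ be a connected Gaussian poset with more than one minimal element. Then
$|I_{\leq z}|$ is even for exactly half of the lightest bridges $z$ of $P$.
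\end{thm}

The law applies whatever the rank, the width and the number of minimal elements may be.

\begin{cor}\label{cor-parity}
A connected graded poset with more than one minimal element is not Gaussian in any of the
following cases:
\begin{itemize}
\item[a)] it has a unique lightest bridge; for instance, it has exactly two minimal
elements and they have a least upper bound;
\item[b)] its automorphism group is transitive on the lightest bridges;
\item[c)] for some mixed element $z$ of least rank, $I_{\leq z}\setminus\{z\}$ is a
disjoint union of two chains.
\end{itemize}
\end{cor}

The closest earlier result that we know is in \cite[Exercise 3.172]{St2}: in a connected
Gaussian poset, an element of the second rank covers only one minimal element. Liu and
Weselcouch \cite{LW} detect a unique minimal element by a linear functional on the full
quasisymmetric generating function of $P$. The Gaussian property, however, controls only
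the principal specializations of that function. The second aim of this paper is to extend
the result of \cite{St2} from two ranks to five.

\begin{thm}\label{thm-five}
In a connected Gaussian poset, every element of rank at most $5$ lies above exactly one
minimal element.
\end{thm}

Applying this at both ends of the poset, together with one more computation, we obtain the
following.

\begin{thm}\label{thm-seven}
A connected Gaussian poset whose chains have at most seven elements has a least element
and a greatest element.
\end{thm}

No computer calculation is used.

In Section 2 we expand $\Phi_P$ as a sum over unimodal labelings, and in Section 3 we
recall Stanley's theorem on Gaussian posets. Section 4 bounds the number of covers of an
element. We prove Theorems \ref{thm-leading} and \ref{thm-parity} and Corollary
\ref{cor-parity} in Section 5. Theorems \ref{thm-five} and \ref{thm-seven} are proved in
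Sections 6 and 7.

\section{Preliminary results}

Throughout, $\bbN=\{0,1,2,\dots\}$. For a ranked poset $P$ we write $P_s$ for the set of
elements of rank $s$, and $n_s=|P_s|$. Two elements are \emph{adjacent} if one covers the
other. We let $u$ be an indeterminate and put $\eta=1+u$.

Consider the totally ordered alphabet
$$
\mathbb{A}=\{0<1<2<\cdots<2'<1'<0'\}.
$$
A map $f:P\to\mathbb{A}$ is \emph{admissible} if it is order-preserving and never takes the
same unprimed value on two distinct comparable elements. Give the letter $j$ the weight
$-Tq^j$ and the letter $j'$ the weight $q^j$. The weight of $f$ is the product of the
weights of the letters $f(v)$, $v\in P$.

\begin{lemma}\label{lemma-alphabet}
The polynomial $\Phi_P(T)$ is the sum of the weights of the admissible maps.
\end{lemma}

\begin{proof}
We use matrices indexed by the lower ideals of $P$. Let $\sigma(x)$ have $(I,J)$-entry
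$x^{|J\setminus I|}$ if $I\subseteq J$, and $0$ otherwise. By the formula for the M\"obius
function of a distributive lattice, $\sigma(x)^{-1}$ has $(I,J)$-entry
$(-x)^{|J\setminus I|}$ if $I\subseteq J$ and $J\setminus I$ is an antichain, and $0$
otherwise. The product $\Sigma(x)=\cdots\sigma(xq^2)\sigma(xq)\sigma(x)$ converges
$q$-adically. The sum of the weights of the admissible maps is the $(\emptyset,P)$-entry of
$$
\Sigma(T)^{-1}\Sigma(1)=\bigl(\sigma(T)^{-1}\sigma(Tq)^{-1}\cdots\bigr)
\bigl(\cdots\sigma(q)\sigma(1)\bigr).
$$
It is a polynomial in $T$ of degree at most $|P|$. At $T=q^{m+1}$ the product reduces to
$\sigma(q^m)\cdots\sigma(q)\sigma(1)$, whose $(\emptyset,P)$-entry is
$\caM_{[m]\times P}(q)$. A polynomial over the domain $\bbZ[[q]]$ is determined by its
values at these infinitely many points.
\end{proof}

Fix an integer $s\geq 1$, and let $\phi:P\to\{1-s,2-s,\dots\}$ be any map. We say that
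$v\in P$ is
\begin{itemize}
\item[$\bullet$] \emph{rising} if $\phi(v)<0$, or if $\phi(w)>\phi(v)$ for some $w>v$;
\item[$\bullet$] \emph{falling} if $\phi(w)\geq\phi(v)$ for some $w<v$;
\item[$\bullet$] a \emph{peak} if it is neither rising nor falling.
\end{itemize}
We call $\phi$ an \emph{$s$-unimodal labeling} if no element is both rising and falling.
Let $\ri(\phi)$ and $\pk(\phi)$ count the rising elements and the peaks, and put
$|\phi|=\sum_v\phi(v)$.

\begin{lemma}\label{lemma-unimodal}
For each $s\geq1$ we have
$$
\Phi_P(-uq^{1-s})=\sum_{\phi}u^{\ri(\phi)}\,\eta^{\pk(\phi)}\,q^{|\phi|},
$$
where $\phi$ runs over the $s$-unimodal labelings of $P$.
\end{lemma}

\begin{proof}
Given $f:P\to\mathbb{A}$, put $\phi(v)=j+1-s$ if $f(v)=j$, and $\phi(v)=j$ if $f(v)=j'$.
Thus $f$ amounts to $\phi$ together with a choice of primed elements, where the elements
with $\phi(v)<0$ must be unprimed. At $T=-uq^{1-s}$ the weight of $f$ is $u^kq^{|\phi|}$,
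where $k$ is the number of unprimed elements.

Let $v<w$. If $\phi(v)<\phi(w)$, admissibility for this pair says exactly that $v$ is
unprimed. If $\phi(v)\geq\phi(w)$, it says exactly that $w$ is primed. Hence $f$ is
admissible if and only if all rising elements are unprimed and all falling elements are
primed. This is possible only when $\phi$ is $s$-unimodal, and then each peak may be
primed or not, independently.
\end{proof}

From now on $P$ is ranked. Put $\phi_0(v)=\min\{r(v)-s,0\}$.

\begin{lemma}\label{lemma-basic}
Let $\phi$ be an $s$-unimodal labeling of $P$.
\begin{itemize}
\item[a)] If $v$ is rising, then $\phi(v)\geq r(v)-s$. In particular $\phi\geq\phi_0$.
\item[b)] If $v<w$, $r(v)>s$ and $\phi(w)\geq1$, then $\phi(v)\geq1$.
\item[c)] An element $v$ with $\phi(v)\geq0$ is a peak if and only if $\phi(w)<\phi(v)$ for
each lower cover $w$ of $v$, and $\phi(w)\leq\phi(v)$ for each upper cover $w$ of $v$.
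\item[d)] If $P_s\neq\emptyset$, then $\phi$ has a peak.
\end{itemize}
\end{lemma}

\begin{proof}
A rising element is not falling, so its lower covers have smaller labels and are rising as
well. Induction on the rank gives the first claim of (a). The second follows because
elements with negative labels are rising.

In (b), if $\phi(v)\leq0$ then $v$ is rising, which contradicts (a).

For (c), suppose that $w>v$ and $\phi(w)>\phi(v)$. Let $v_1\leq w$ cover $v$. If
$\phi(v_1)\leq\phi(v)$, then $v_1$ is both rising and falling. So $\phi(v_1)>\phi(v)$. In
the same way, if $w<v$ and $\phi(w)\geq\phi(v)$, then any lower cover $v_1\geq w$ of $v$ has
$\phi(v_1)\geq\phi(v)$.

For (d), the maximum of $\phi$ is nonnegative by (a). Any element which is minimal among
those attaining it is a peak.
\end{proof}

Write $e=\phi-\phi_0$, and call $|e|=\sum_ve(v)$ the \emph{excess} of $\phi$. We normalize
the expansion of Lemma \ref{lemma-unimodal} by setting
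\begin{equation}\label{Zs}
Z_s(P)=\frac{\Phi_P(-uq^{1-s})}{\prod_{r(v)<s}uq^{r(v)-s}}
=\sum_\phi u^{\ri(\phi)-(n_1+\cdots+n_{s-1})}\,\eta^{\pk(\phi)}\,q^{|e|}.
\end{equation}
This lies in $\bbZ[u,u^{-1}][[q]]$. Let $d^-(y)$ and $d^+(y)$ be the numbers of lower and
upper covers of $y$.

\begin{lemma}\label{lemma-first-order}
Suppose that each element of rank less than $s$ has an upper cover. Then
$$
\frac{Z_s(P)}{\eta^{n_s}}=1+q\Bigl(n_s+\sum_{y\in P_{s+1}}u^{d^-(y)}\eta^{1-d^-(y)}
+\sum_{y\in P_{s-1}}u^{-1}\eta^{1-d^+(y)}\Bigr)+O(q^2).
$$
\end{lemma}

\begin{proof}
For $\phi_0$, the elements of rank less than $s$ are rising, those of rank $s$ are peaks,
and the others are falling. This gives the constant term.

Now raise the label of one element $y$ by $1$. If $r(y)=s$, no element changes type. If
$r(y)=s+1$, then $y$ becomes a peak and its lower covers become rising. If $r(y)=s-1$,
then $y$ becomes a peak and its upper covers become falling. If $r(y)>s+1$, a lower cover
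of $y$ is both rising and falling. If $r(y)<s-1$, so is an upper cover of $y$.
\end{proof}

For a minimal element $a$, let $Q_a$ be the set of elements $v\geq a$ which are not mixed.
The sets $Q_a$ are disjoint lower ideals, and $a$ is the least element of $Q_a$.

\begin{lemma}\label{lemma-factor}
If $P$ has no mixed element of rank at most $s+2$, then
$$
Z_s(P)\equiv\prod_aZ_s(Q_a)\pmod{q^5}.
$$
\end{lemma}

\begin{proof}
A mixed element $z$ lies above at least two elements of rank $s+1$ and at least two of rank
$s+2$. If $\phi(z)\geq1$, then $\phi$ has excess at least $5$ by Lemma
\ref{lemma-basic}(b). So modulo $q^5$ we may restrict to labelings which vanish on all mixed
elements.

Let $\phi\geq\phi_0$ be any map vanishing on the mixed elements. A mixed element lies above
an element of rank $s$, so it is falling. It is not rising, because everything above it is
mixed. An element of $Q_a$ has the same type in $P$ as in $Q_a$, since a label $0$ above it
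matters only when its own label is negative. Hence $\phi$ is $s$-unimodal if and only if its
restrictions to the $Q_a$ are, and its term in \eqref{Zs} is the product of theirs.
\end{proof}

\section{Stanley's Theorem}

The only result on Gaussian posets that we use without proof is the following, from
\cite[Exercise 3.172]{St2}.

\begin{thm}\label{thm-Stanley} \emph{(\textbf{Stanley})}
A connected Gaussian poset is graded, and the multiset $\{h_1,\dots,h_p\}$ in
\eqref{Gaussian} is the multiset $\{r(v)\mid v\in P\}$.
\end{thm}

For a connected Gaussian poset we therefore have
\begin{equation}\label{Phi-Gaussian}
\Phi_P(T)=\prod_{v\in P}\frac{1-Tq^{r(v)-1}}{1-q^{r(v)}},
\end{equation}
and for each $s\geq1$,
\begin{equation}\label{Z-Gaussian}
\frac{Z_s(P)}{\eta^{n_s}}=
\frac{\prod_{r(v)>s}(1+uq^{r(v)-s})\prod_{r(v)<s}(1+u^{-1}q^{s-r(v)})}
{\prod_{v}(1-q^{r(v)})}.
\end{equation}
In particular, \emph{no coefficient of the power series $Z_s(P)/\eta^{n_s}$ has a pole at
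$\eta=0$}. Below, poles and residues always refer to the point $\eta=0$.

\begin{rmk}\label{rmk-dual}
The dual of a Gaussian poset is Gaussian. Indeed, the map $\pi\mapsto m-\pi$ shows that
its generating function is $q^{mp}\caM_{[m]\times P}(q^{-1})$, and this operation fixes the
product in \eqref{Gaussian}.
\end{rmk}

\section{The structure of covers}

In this section we compare the coefficients of $q$ in Lemma \ref{lemma-first-order} and in
\eqref{Z-Gaussian}.

\begin{lemma}\label{lemma-covers}
In a connected Gaussian poset, each element has at most two lower covers and at most two
upper covers. There are as many maximal elements as minimal elements.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest rank, and let $1\leq s\leq\ell$. The coefficient of $q$ in
\eqref{Z-Gaussian} is $n_1+n_{s+1}u+n_{s-1}u^{-1}$. Put $\theta=u/\eta$, so that
$1-\theta=1/\eta$. For $d\geq1$ we have
$$
u^d\eta^{1-d}=u-\sum_{i=1}^{d-1}\theta^i,\qquad
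u^{-1}\eta^{1-d}=u^{-1}-\sum_{i=1}^{d-1}(1-\theta)^i.
$$
Thus Lemma \ref{lemma-first-order} gives the polynomial identity
$$
n_s-n_1=\sum_{y\in P_{s+1}}\ \sum_{i=1}^{d^-(y)-1}\theta^i
+\sum_{y\in P_{s-1}}\ \sum_{i=1}^{d^+(y)-1}(1-\theta)^i.
$$
Each term on the right is convex on $0<\theta<1$, and strictly convex if $i\geq2$. Since the
sum is constant, no term with $i\geq2$ occurs. This proves the first claim. Taking $s=\ell$
and $\theta=1$ gives $n_\ell=n_1$.
\end{proof}

Now let $z$ be a bridge of rank $s+1$ in a connected Gaussian poset. Its lower covers are
not mixed, so by Lemma \ref{lemma-covers} there are exactly two of them, $x\in Q_a$ and
$y\in Q_b$, with $a\neq b$. Hence $\mu(z)=2$ and
\begin{equation}\label{bridge}
I_{\leq z}=\{z\}\sqcup I_{\leq x}\sqcup I_{\leq y}.
\end{equation}
For $1\leq j\leq s$, let $2+k_j$ be the number of elements of rank $j$ in $I_{\leq z}$. Then
$k_j\geq0$ and $k_1=k_s=0$, so
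\begin{equation}\label{weight-size}
\wt(z)=s^2+\sum_{j=2}^{s-1}(j-1)k_j,\qquad |I_{\leq z}|=2s+1+\sum_{j=2}^{s-1}k_j.
\end{equation}
When $s\geq3$, Lemma \ref{lemma-covers} also gives $k_2\leq2$ and $k_{s-1}\leq2$.

\section{A proof of the parity law}

In this section we use Lemma \ref{lemma-unimodal} with $s=1$, so that the labels lie in
$\bbN$. It reads
\begin{equation}\label{level-one}
\Phi_P(T)=\sum_\phi(-T)^{\ri(\phi)}(1-T)^{\pk(\phi)}q^{|\phi|}.
\end{equation}
The main step is to show that a labeling with few peaks must be large on the whole ideal
below some mixed element.

\begin{lemma}\label{lemma-few-peaks}
Let $P$ be ranked with $n$ minimal elements, and let $\phi$ be a $1$-unimodal labeling with
fewer than $n$ peaks. Then there is a mixed element $z$ such that $\phi(v)\geq r(v)-1$ for
all $v\leq z$.
\end{lemma}

\begin{proof}
One of the $n$ disjoint ideals $Q_a$ contains no peak. Let $k$ be the maximum of $\phi$ on
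this $Q_a$, and let $x$ be minimal among the elements of $Q_a$ with label $k$. Then $x$ is
not falling, so it is rising. Choose $y>x$ with $\phi(y)>k$. Since $y\geq a$ and
$y\notin Q_a$, the element $y$ is mixed.

Take a saturated chain from $a$ to $y$. Let $z$ be its first mixed element, and let
$c\in Q_a$ be the element just before $z$. As $\phi(c)\leq k<\phi(y)$, the element $c$ is
rising. By Lemma \ref{lemma-basic}(a),
$$
\phi(y)\geq\phi(c)+1\geq r(c)=r(z)-1.
$$
Now let $v\leq z$. If $\phi(v)\geq\phi(y)$, then $\phi(v)\geq r(z)-1\geq r(v)-1$. Otherwise
$v<y$ is rising, and Lemma \ref{lemma-basic}(a) gives $\phi(v)\geq r(v)-1$ again.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-leading}.}
Modulo $(1-T)^n$, only the labelings with fewer than $n$ peaks contribute to
\eqref{level-one}. For such a labeling, Lemma \ref{lemma-few-peaks} gives a mixed element
$z$ with $|\phi|\geq\wt(z)\geq M$. If $|\phi|=M$, then $z$ is a lightest bridge and $\phi$
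equals
$$
\phi_z(v)=\begin{cases}r(v)-1&\text{if }v\leq z,\\0&\text{otherwise.}\end{cases}
$$

Conversely, let $z$ be a lightest bridge. For $\phi_z$, the elements $v<z$ are rising and
not falling, and $z$ is a peak. An element outside $I_{\leq z}$ is not rising, and it is
falling unless it is minimal. So $\phi_z$ is $1$-unimodal, with
$$
\ri(\phi_z)=|I_{\leq z}|-1,\qquad\pk(\phi_z)=n+1-\mu(z)<n.
$$
Different bridges give different labelings, and the theorem follows.\hfill\qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm-parity}.}
Since $P$ is connected and has $n\geq2$ minimal elements, it has a mixed element. By
\eqref{Phi-Gaussian}, $\Phi_P(T)$ is divisible by $(1-T)^n$. Each bridge has $\mu(z)=2$.
Taking the coefficient of $q^M$ in Theorem \ref{thm-leading}, we see that $1-T$ divides
$\sum_z(-T)^{|I_{\leq z}|-1}$. Now set $T=1$.\hfill\qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor-parity}.}
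Suppose that the poset is Gaussian. By Theorem \ref{thm-parity}, it is enough to show that
$|I_{\leq z}|$ is the same for all lightest bridges. This is clear in (a) and (b). In (c),
let $s+1$ be the rank of the given element. It is a bridge of weight $s^2$, and every bridge
has rank at least $s+1$. By \eqref{weight-size}, every lightest bridge $z$ has rank $s+1$
and all $k_j=0$. Hence $|I_{\leq z}|=2s+1$.\hfill\qed

\section{The first five ranks}

This section proves Theorem \ref{thm-five}. Throughout, $P$ is a connected Gaussian poset.
The first four ranks need only the parity law.

\begin{lemma}\label{lemma-four}
The poset $P$ has no mixed element of rank at most $4$. If it has one of rank $5$, then all
its lightest bridges have rank $5$.
\end{lemma}

\begin{proof}
Let $s+1\leq5$ be the least rank of a mixed element. By \eqref{weight-size} and the bounds
that follow it, a bridge of rank $s+1$ has weight at most $1$, $4$, $11$, $22$ for
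$s=1,2,3,4$, respectively. In each case this is less than $(s+1)^2$, which is a lower bound
for the weight of a bridge of higher rank. So all lightest bridges have rank $s+1$.

If $s\leq3$, then \eqref{weight-size} gives $|I_{\leq z}|=2s+1+\wt(z)-s^2$ for each of them.
This contradicts Theorem \ref{thm-parity}.
\end{proof}

In rank five the weight no longer determines the size, so we need to exclude one shape. We
call the elements of rank $2$ \emph{atoms}. Each $Q_a$ has at most two atoms.

\begin{lemma}\label{lemma-diamond}
If $Q_a$ has two atoms, then they have exactly one common upper cover $c$. No element has
$c$ as its only lower cover.
\end{lemma}

\begin{proof}
We may assume that $P_2\neq\emptyset$. By Lemma \ref{lemma-four}, each $Q_a$ then has
$m_a\in\{1,2\}$ atoms, and $\sum_am_a=n_2$. Write
$$
Z_2(Q_a)/\eta^{m_a}=1+A_aq+B_aq^2+O(q^3).
$$
By Lemma \ref{lemma-basic}(d), the coefficients have no pole if $m_a=1$. They have at most
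simple poles if $m_a=2$, and the residues come from the labelings with exactly one peak.

Suppose that $m_a=2$. Let $\kappa_a$ be the number of common upper covers of the two atoms.
Let $\nu_a$ be the number of elements whose only lower cover is one of these. We list the
$2$-unimodal labelings of $Q_a$ with one peak and excess at most $2$, and their terms in
\eqref{Zs}. All labels not mentioned are $0$.
\begin{itemize}
\item[(i)] $\phi(a)=1$. This gives $u^{-1}\eta q^2$.
\item[(ii)] $\phi(a)=0$. At most one element has label $1$. It must be an atom, since
otherwise an atom below it would be rising and falling. This gives
$u^{-1}\eta q+2\eta q^2$.
\item[(iii)] $\phi(a)=-1$. At least one atom is not a peak, so some element $c$ of rank $3$
has a positive label. If it is the only positive label, then $c$ is the peak, and it must
cover both atoms. This gives $\kappa_au^2\eta(q+q^2)$.

Otherwise there is one more element $w$ with $\phi(w)=\phi(c)=1$. The minimal elements of
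$\{c,w\}$ are peaks, so $c$ and $w$ are comparable. If $w<c$, then $w$ is the peak and $c$
also covers the other atom. This gives $2\kappa_au\eta q^2$. If $w>c$, then $c$ is the only
lower cover of $w$ by Lemma \ref{lemma-basic}(b). Here $c$ is the peak and covers both atoms.
This gives $\nu_au^2\eta q^2$.
\end{itemize}
Setting $u=-1$, we find that $A_a$ has residue $\kappa_a-1$ and $B_a$ has residue
$1-\kappa_a+\nu_a$.

By Lemmas \ref{lemma-factor} and \ref{lemma-four} and by \eqref{Z-Gaussian}, neither
$\sum_aA_a$ nor $\sum_aB_a+\sum_{\{a,b\}}A_aA_b$ has a pole. Here $\{a,b\}$ runs over the
pairs of distinct minimal elements. Consider the residue of the first sum and the
coefficient of $\eta^{-2}$ in the second. Restricting to the indices with two atoms, we get
$$
\sum_a(\kappa_a-1)=0,\qquad\sum_{\{a,b\}}(\kappa_a-1)(\kappa_b-1)=0.
$$
Hence $\sum_a(\kappa_a-1)^2=0$, and each $\kappa_a$ is $1$. Now no $A_a$ has a pole, so the
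residue of $\sum_aB_a$ vanishes. That is, $\sum_a\nu_a=0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-five}.}
Suppose that the theorem fails. By Lemma \ref{lemma-four}, all lightest bridges have rank
$5$. Let $z$ be one of them, with lower covers $x$ and $y$ as in \eqref{bridge}.

Let $i$ and $j$ be the numbers of elements of ranks $2$ and $3$ in $I_{\leq x}$. Both are at
most $2$, and $(i,j)=(2,1)$ is excluded by Lemma \ref{lemma-diamond}. So $(i,j)$ is
$(1,1)$, $(1,2)$ or $(2,2)$. By \eqref{weight-size}, $I_{\leq x}$ then contributes $(0,0)$,
$(2,1)$ or $(3,2)$ to the pair $(\wt(z)-16,\ |I_{\leq z}|-9)$. The same holds for
$I_{\leq y}$. The pair is therefore one of
$$
(0,0),\quad(2,1),\quad(3,2),\quad(4,2),\quad(5,3),\quad(6,4).
$$
In this list the first entry determines the second. So $|I_{\leq z}|$ is the same for all
lightest bridges, contrary to Theorem \ref{thm-parity}.\hfill\qed

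\section{Posets with at most seven ranks}

We keep $P$ connected and Gaussian. To prove Theorem \ref{thm-seven}, we first carry the
analysis of Lemma \ref{lemma-diamond} one rank higher.

\begin{lemma}\label{lemma-rank-three}
Two distinct elements of rank $3$ with a common lower cover have a common upper cover.
\end{lemma}

\begin{proof}
We may assume that $P_3\neq\emptyset$. Let $m_a$ now be the number of elements of rank $3$
in $Q_a$. By Theorem \ref{thm-five} we have $m_a\geq1$ and $\sum_am_a=n_3$. By Lemmas
\ref{lemma-covers} and \ref{lemma-diamond}, $m_a\leq3$.

For a pair $\{x,y\}$ of elements of rank $3$ in $Q_a$, let $w_{xy}$ be the number of their
common upper covers minus the number of their common lower covers. We will show that all
$w_{xy}$ vanish. Write
$$
Z_3(Q_a)/\eta^{m_a}=1+A_aq+B_aq^2+C_aq^3+O(q^4).
$$
By Lemmas \ref{lemma-first-order} and \ref{lemma-covers}, $A_a$ has at most a simple pole,
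with residue $t_a=\sum_{\{x,y\}}w_{xy}$. By Lemma \ref{lemma-basic}(d), all poles have order
at most two. A double pole can come only from a labeling with one peak, with $m_a=3$.

\smallskip
\textbf{Claim.} Let $m_a=3$, and let $\phi$ be a $3$-unimodal labeling of $Q_a$ with one
peak and excess at most $3$. Then the elements of rank $3$ can be named $x,v,y$ so that
$e=\phi-\phi_0$ is the indicator function of a set $\{c,v,c'\}$, where $c$ is adjacent to $x$
and $v$, and $c'$ is adjacent to $v$ and $y$.
\smallskip

Let $S$ be the set of elements $c$ of rank $2$ or $4$ with $e(c)\geq1$. Each of them is
adjacent to at most two elements of rank $3$. In terms of $e$, Lemma \ref{lemma-basic}(c)
says the following.
\begin{itemize}
\item[$\bullet$] An element $v$ of rank $3$ fails to be a peak exactly when it is adjacent to
some $c\in S$ with $e(c)>e(v)$.
\item[$\bullet$] An element $c\in S$ fails to be a peak exactly when it is adjacent to some
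$v$ of rank $3$ with $e(v)\geq e(c)$, or to some $w$ of rank $1$ or $5$ with $e(w)>e(c)$.
\end{itemize}

Suppose first that $e$ vanishes on rank $3$. Then $S\neq\emptyset$. If some $c\in S$ is not
a peak, it is adjacent to an element $w$ of rank $1$ or $5$ with $e(w)=2$, and $c$ and $w$
account for the whole excess. In that case $w$ is a peak, and so is an element of rank $3$
not adjacent to $c$. If instead all elements of $S$ are peaks, then $S=\{c\}$, and an
element of rank $3$ not adjacent to $c$ is a second peak. Both cases are impossible.

So $e(v)\geq1$ for some $v$ of rank $3$. Any such $v$ is a peak. For otherwise it is adjacent
to some $c$ with $e(c)=2$, and $v$ and $c$ account for the whole excess. Then $c$ is a peak,
and so is an element of rank $3$ not adjacent to $c$.

Hence $v$ is the only peak, and the other two elements $x,y$ of rank $3$ have
$e(x)=e(y)=0$. They are adjacent to elements $c,c'\in S$, respectively, which are not peaks.
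There is not enough excess left for an element of rank $1$ or $5$ with $e\geq2$. So $c$ and
$c'$ are both adjacent to $v$, and in particular $c\neq c'$. This proves the claim.

Conversely, each set $\{c,v,c'\}$ as in the claim defines a $3$-unimodal labeling whose only
peak is $v$. Indeed, the elements of ranks $1$ and $2$ are rising only, and those of rank at
least $4$ are falling only. The element $x$ is rising only if $c$ has rank $4$, and falling
only if $c$ has rank $2$; likewise for $y$ and $c'$. The term in \eqref{Zs} is
$u^k\eta q^3$, where $k$ is the number of elements of rank $4$ among $c,c'$.

It follows that each $B_a$ has at most a simple pole. If $m_a=3$, with elements $x,v,y$ of
rank $3$, then the coefficient of $\eta^{-2}$ in $C_a$ is
\begin{equation}\label{double-pole}
w_{xv}w_{vy}+w_{vy}w_{xy}+w_{xy}w_{xv}
=\tfrac12\bigl(t_a^2-w_{xv}^2-w_{vy}^2-w_{xy}^2\bigr).
\end{equation}

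Now apply Lemma \ref{lemma-factor} with $s=3$, which is allowed by Theorem \ref{thm-five}.
By \eqref{Z-Gaussian}, the product of the series $Z_3(Q_a)/\eta^{m_a}$ has no pole up to
order $q^3$. Its coefficients of $q\eta^{-1}$ and $q^2\eta^{-2}$ are $\sum_at_a$ and
$\sum_{\{a,b\}}t_at_b$. So every $t_a$ is zero, which settles the case $m_a\leq2$.

In particular no $A_a$ has a pole. The coefficient of $q^3\eta^{-2}$ in the product is
therefore the sum of \eqref{double-pole} over all $a$ with $m_a=3$. This sum is zero and
$t_a=0$, so all the remaining $w_{xy}$ vanish.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-seven}.}
Let $\ell\leq7$ be the largest rank. By Lemma \ref{lemma-covers}, it suffices to show that
$P$ has a least element or a greatest element. If $\ell\leq5$, then $P$ has no mixed element
by Theorem \ref{thm-five}, and we are done.

Let $\ell$ be $6$ or $7$. An element of rank $3$ has rank $\ell-2\leq5$ in the dual poset. By
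Remark \ref{rmk-dual} and Theorem \ref{thm-five}, it lies below exactly one maximal element.
By Lemma \ref{lemma-rank-three}, two elements of rank $3$ covering the same atom lie below
the same maximal element.

Fix a minimal element $a$. It has either one atom above it, or two atoms with a common upper
cover, by Lemma \ref{lemma-diamond}. So all elements of rank $3$ above $a$ lie below the same
maximal element. Since $P$ is graded, $a$ lies below only one maximal element. This holds
for every $a$, so every element of $P$ lies below only one maximal element. As $P$ is
connected, it has a greatest element.\hfill\qed

\begin{rmk}
The argument of Section 6 does not extend to rank six as it stands. Two bridges whose ideals
have rank sizes $(2,2,2,3,2,1)$ and $(2,3,3,2,2,1)$ both have weight $28$, while their ideals
have $12$ and $13$ elements. Their terms in Theorem \ref{thm-leading} would cancel. To prove
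that every connected Gaussian poset has a least element, it would suffice to exclude such
cancellation among the lightest bridges. We have not been able to do this in general.
\end{rmk}

\end{document}
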